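\documentclass[a4paper,10pt]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}
\usepackage[capitalise]{cleveref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\pd}{\mathrm{projdim}}
\newcommand{\ZK}{\mathcal{Z}_K}

\begin{document}

\title[Spherical classes in moment-angle complexes]{Spherical classes in moment-angle complexes\\ associated to almost linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Amelotte and Briggs on the homotopy types of moment-angle complexes. The first places the quasi-linear strand of a Stanley--Reisner ring inside the Hurewicz image. The second describes the skeleton, rational homotopy type and loop space of the moment-angle manifold of an almost quasi-Koszul Gorenstein complex. One elementary lemma about sweeping spheres yields both the first theorem and the loop space decomposition, and the rational homotopy type is obtained from a single substitution in the attaching map of the top cell. We also show that this substitution can be made integrally, so that these manifolds are homotopy equivalent to connected sums of sphere products without localisation.
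\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moment-angle complex $\ZK$ of a simplicial complex $K$ is a space whose homology records the syzygies of the Stanley--Reisner ring $k[K]=S/I_K$, where $S=k[v_1,\ldots,v_m]$, through an isomorphism
\[
H_*(\ZK;k)\cong\Ext_S(k[K],k).
\]
Amelotte and Briggs~\cite{AB} showed that when enough of these syzygies are linear, they also control the homotopy type of $\ZK$. The purpose of this paper is to prove their two main theorems by more elementary means.

The first theorem concerns the \emph{quasi-linear strand} of $k[K]$, the $\Ext_S(k,k)$-submodule generated by $\Ext^1_S(k[K],k)$. It unifies wedge decompositions due to Iriye and Kishimoto~\cite{IK}, Beben and Grbi\'c~\cite{BG}, and others. The algebraic terminology is recalled in \cref{sec_linearity}.

\begin{theorema}[{\cite[Theorem~A]{AB}}]\label{thmA}
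Let $K$ be a simplicial complex and $k$ a field of characteristic $p\geqslant0$. The $k$-span of the image of the Hurewicz map $h\colon\pi_*(\ZK)\to H_*(\ZK;k)$ contains the quasi-linear strand of $k[K]$. If $I_K$ is quasi-Koszul, and in particular if it is componentwise linear, then $\ZK$ is $p$-locally (rationally, when $p=0$) a wedge of spheres. If this hypothesis holds over every $\mathbb{F}_p$, then no localisation is needed.
\end{theorema}

As in \cite{AB}, the point is that sweeping a sphere around a coordinate circle produces another spherical class. The sphere that we use for this already appears in the proof of \cite[Theorem~4.2]{AB}, where it is identified with the lift of a Whitehead product in the Davis--Januszkiewicz space. We dispense with that identification, and what remains is a few lines that apply to any simply connected space (\cref{lem_sweep}). A direct argument in the Koszul complex then handles componentwise linear ideals, in place of R\"omer's theorem~\cite{R} and the description of resolutions by higher cohomology operations.

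The second theorem concerns moment-angle manifolds. Its hypothesis is stated over $\mathbb{Z}$ in \cite{AB}, and is identified there with the version over all fields that we use (see also \cref{rem_integers}).

\begin{theorema}[{\cite[Theorem~B]{AB}}]\label{thmB}
Let $K\neq\partial\Delta^{m-1}$ be a Gorenstein$^*$ complex of dimension $n-1$ with $m$ vertices, and suppose that $I_K$ is almost quasi-Koszul over every field. Then:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $\ZK$ is an $(m+n)$-manifold whose $(m+n-1)$-skeleton has the homotopy type of a wedge of spheres;
\item $\ZK$ has the rational homotopy type of a connected sum of products of two spheres;
\item $\Omega\ZK$ has the homotopy type of a product of spheres and loop spaces of spheres.
\end{enumerate}
\end{theorema}

In \cite{AB}, part (2) rests on Stasheff's classification of rational Poincar\'e duality spaces~\cite{St}, and part (3) on a decomposition theorem of Beben and Theriault~\cite{BT}. We use neither. For (3) we take the homotopy fibre of a retraction of $\ZK$ onto a sphere, as Stanton and Theriault do in their more general work~\cite{ST}. Their analysis of the fibre can be replaced here by one observation: the differential in the Wang sequence is again a sweep, so \cref{lem_sweep} applies a second time. For (2) we borrow Stasheff's idea of absorbing long Whitehead products into a change of generators. By always moving the generator of smaller degree to the outside of a bracket, we do this in one step and without any algebraic model.

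Beyond the standard description of $H^*(\ZK)$ and Cai's criterion for $\ZK$ to be a manifold, the proofs need only classical homotopy theory, for which \cite{W} is a general reference. No result of \cite{AB} is assumed.

Our proof of (2) is explicit enough to be carried out over the integers. The following supplement is proved in the last section, and is not needed for Theorems~\ref{thmA} and~\ref{thmB}.

\begin{theorema}\label{thmC}
Under the hypotheses of Theorem~\ref{thmB}, $\ZK$ is homotopy equivalent to a connected sum of products of two spheres.
\end{theorema}

For odd-dimensional neighbourly spheres this is a theorem of Membrillo Solis and Theriault~\cite{MT}, who also combine retractions onto full subcomplexes with the Hilton--Milnor theorem. For such spheres a diffeomorphism is known in the polytopal case by Gitler and L\'opez de Medrano~\cite{GL}, and in the starshaped case by Kovyrshina and Panov~\cite{KP}. We do not know of an earlier proof in the generality of Theorem~\ref{thmC}.

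\subsection*{Notations and conventions}
Simplicial complexes have vertex set $[m]=\{1,\ldots,m\}$ and no ghost vertices. A \emph{missing face} is a minimal non-face, and $K_U$ is the full subcomplex on $U\subseteq[m]$. The ideal $I_K$ is generated by the monomials $v^I=\prod_{i\in I}v_i$ of the missing faces $I$. We call $K$ \emph{Gorenstein$^*$} if it is not a cone and $k[K]$ is Gorenstein for every field $k$.

Homology has integer coefficients unless others are shown. A class of positive degree is \emph{spherical} if it is a linear combination, over the coefficient ring, of Hurewicz images. A homology group is spherical if all its elements are. Infinite products are weak products.

\section{Linearity and the Koszul complex}\label{sec_linearity}

Let $M$ be a finitely generated graded $S$-module. Its Koszul complex is
\[
\mathbb{K}(M)=M\otimes_k\textstyle\bigwedge(e_1,\ldots,e_m),\qquad \partial=\sum_j v_j\otimes\iota_j,
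\]
where $\iota_j$ is the contraction $\partial/\partial e_j$. The homology of $\mathbb{K}(M)$ is $\Tor^S(M,k)$, whose graded dual is $\Ext_S(M,k)$. On the resolution $\mathbb{K}(S)$ of $k$, the maps $\iota_j$ represent the generators of the exterior algebra $\Lambda=\Ext_S(k,k)$. These generators therefore act on $\Ext_S(M,k)$, up to sign, by the transposes $\lambda_j$ of the $\iota_j$.

\begin{definition}
The \emph{quasi-linear strand} of $M$ is $\Lambda\cdot\Ext_S^0(M,k)$. The module $M$ is \emph{quasi-Koszul} if this is all of $\Ext_S(M,k)$, and \emph{almost quasi-Koszul} if it contains $\Ext^i_S(M,k)$ for all $i<\pd_S M$.
\end{definition}

For $M=I_K$ we identify $\Ext_S^i(I_K,k)$ with $\Ext_S^{i+1}(k[K],k)$, and speak of the quasi-linear strand of $k[K]$.

Write $M_{\langle d\rangle}$ for the submodule generated by $M_d$. Then $M$ is \emph{componentwise linear} if $\Tor_i^S(M_{\langle d\rangle},k)$ is concentrated in degree $i+d$ for all $i$ and $d$. The next lemma is known; compare \cite[Lemma~3.6 and Proposition~6.5]{AB}.

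\begin{lemma}\label{lem_complin}
A componentwise linear module is quasi-Koszul.
\end{lemma}

\begin{proof}
By duality we must show that, for $i\geqslant1$, a cycle $z\in M_d\otimes\bigwedge^i$ is a boundary if every $\iota_jz$ is. Boundaries in $M_d\otimes\bigwedge^{i-1}$ have their coefficients in $S_1M_{d-1}$, and each coefficient of $z$ is, up to sign, a coefficient of some $\iota_jz$. Thus $z$ is a cycle of the subcomplex $\mathbb{K}(M_{\langle d-1\rangle})$. It is a boundary there, because $\Tor_i^S(M_{\langle d-1\rangle},k)_{i+d}=0$.
\end{proof}

\section{Homology of moment-angle complexes and missing faces}\label{sec_homology}

\subsection*{Cells and multidegrees}
The moment-angle complex is
\[
\ZK=\big\{z\in(D^2)^m \,:\, \{i:|z_i|<1\}\in K\big\},
\]
based at $(1,\ldots,1)$, with the torus $T^m$ acting coordinatewise. Decompose $D^2$ into the point $1$, a $1$-cell and a $2$-cell. Then $\ZK$ has a cell $\varkappa(\sigma,J)$ for each $\sigma\in K$ and $J\subseteq[m]\smallsetminus\sigma$, the product of $2$-cells in the coordinates $\sigma$ and $1$-cells in the coordinates $J$. Its \emph{multidegree} is $\sigma\cup J$. The $1$-skeleton is the wedge of the coordinate circles, each of which bounds a coordinate disc, so $\ZK$ is simply connected.

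We use the following standard facts, valid over a field or over $\mathbb{Z}$ \cite[\S\S3.2, 4.4, 4.5]{BP}. The homology of $\mathbb{K}(k[K])$ is concentrated in squarefree multidegrees. In these multidegrees, matching $v^\sigma e_J$ with the cochain dual to $\varkappa(\sigma,J)$ identifies $\mathbb{K}(k[K])$ with the cellular cochain complex of $\ZK$. The resulting isomorphism $H^*(\ZK;k)\cong\Tor^S(k[K],k)$ is one of multigraded rings, and it is dual to the isomorphism in the introduction. Finally, the part of multidegree $U$ is given by Hochster's formula
\begin{equation}\label{eq_hochster}
H_d(\ZK;k)_U\cong\widetilde{H}_{d-|U|-1}(K_U;k).
\end{equation}

\subsection*{Generators of the quasi-linear strand}
For a missing face $I$ and a subset $J\subseteq[m]\smallsetminus I$, consider the subcomplex
\[
Y_{I,J}=\partial\big((D^2)^I\big)\times(S^1)^J\cong S^{2|I|-1}\times T^{|J|}
\]
of $\ZK$, in which the remaining coordinates equal $1$. It is a closed connected orientable manifold, and its top cells are the $\varkappa(I\smallsetminus i,J\cup i)$ for $i\in I$.

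\begin{lemma}\label{lem_strand}
The quasi-linear strand of $k[K]$ is spanned by the fundamental classes $[Y_{I,J}]$.
\end{lemma}

\begin{proof}
The space $\Ext^1_S(k[K],k)$ has one basis element for each generator $v^I$ of $I_K$. This element has multidegree $I$, so it is represented by a cycle on the top cells of $Y_{I,\varnothing}$, and we may take it to be $[Y_{I,\varnothing}]$. The strand is thus spanned by the classes $\lambda_{j_1}\cdots\lambda_{j_r}[Y_{I,\varnothing}]$.

Such a class vanishes unless its multidegree is squarefree, that is, unless the $j_s$ are distinct and lie outside $I$. In that case put $J=\{j_1,\ldots,j_r\}$. Transposing the contractions shows that the class is represented by a cycle $\sum_{i\in I}\pm\varkappa(I\smallsetminus i,J\cup i)$, which must be $\pm[Y_{I,J}]$.
\end{proof}

\section{The sweep action and the Hurewicz image}\label{sec_sweep}

\subsection*{Sweeping spheres}
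We will apply the next lemma first to a circle action, and later to the clutching map of a fibration.

\begin{lemma}\label{lem_sweep}
Let $X$ be simply connected, let $c\geqslant1$, and let $a\colon S^c\times X\to X$ be a map that is null-homotopic on $S^c\times\{*\}$. If $\xi\in H_d(X;k)$ is spherical, then so is its sweep $a_*([S^c]\times\xi)$.
\end{lemma}

\begin{proof}
We may assume that $\xi=h(\gamma)$ for a based map $\gamma\colon S^d\to X$ with $d\geqslant2$. By hypothesis, $a\circ(1\times\gamma)$ extends over
\[
P=(S^c\times S^d)\cup(D^{c+1}\times\{*\}).
\]
Collapsing $\partial D^d$ to a point defines a map
\[
S^{c+d}=(S^c\times D^d)\cup(D^{c+1}\times\partial D^d)\longrightarrow P,
\]
which is a homeomorphism over the unique open $(c+d)$-cell of $P$. So the class $[S^c]\times[S^d]$ is spherical in $P$, and hence so is its image in $X$.
\end{proof}

\subsection*{Wedges of spheres}
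We recall how spherical homology leads to a wedge decomposition.

\begin{lemma}\label{lem_wedge}
Let $X$ be a simply connected space of CW type with finitely generated homology groups.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item If $\widetilde H_*(X;k)$ is spherical for a field $k$ of characteristic $p$, then $X$ is $p$-locally a wedge of spheres.
\item If $H_d(X;\mathbb{F}_p)$ is spherical for every prime $p$, then $H_d(X)$ is spherical and $H_{d-1}(X)$ is free.
\item If $\widetilde H_*(X)$ is free and spherical, then $X$ is homotopy equivalent to a wedge of spheres.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (3), choose a basis consisting of Hurewicz images and apply Whitehead's theorem to the corresponding map from a wedge of spheres. In (2), the injection $H_d(X)\otimes\mathbb{F}_p\to H_d(X;\mathbb{F}_p)$ is onto for every $p$, so $H_{d-1}(X)$ has no torsion. Moreover, the cokernel of $\pi_d(X)\to H_d(X)$ is finitely generated and vanishes modulo every prime, so it is zero.
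\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Each $Y_{I,\varnothing}$ is a sphere. For $j\notin I\cup J$, the action of the $j$th coordinate circle on $\ZK$ restricts to a homeomorphism $S^1\times Y_{I,J}\to Y_{I,J\cup j}$. As $\ZK$ is simply connected, \cref{lem_sweep} and induction on $|J|$ show that every $[Y_{I,J}]$ is spherical. By \cref{lem_strand}, so is the quasi-linear strand.

If $I_K$ is quasi-Koszul then the strand is all of $\widetilde H_*(\ZK;k)$, and the remaining assertions follow from Lemmas~\ref{lem_complin} and~\ref{lem_wedge}.
\end{proof}

\begin{remark}\label{rem_integers}
One could instead ask that the classes $[Y_{I,J}]$ generate the relevant integral homology groups. This is equivalent to the hypothesis over all fields when $H_*(\ZK)$ is torsion-free, as it must be for an integral wedge decomposition to exist. In general it is weaker. For the six-vertex triangulation of $\mathbb{R}P^2$, missing triangles generate the reduced integral homology of every full subcomplex, but $H_*(\ZK)$ has $2$-torsion.
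\end{remark}

\section{Moment-angle manifolds and their loop spaces}\label{sec_manifolds}

From now on $K$ satisfies the hypotheses of Theorem~\ref{thmB}, and we write $Z=\ZK$ and $N=m+n$. For any Gorenstein$^*$ complex of dimension $n-1$ on $[m]$, the moment-angle complex is a closed $N$-manifold, by \cite[Corollary~2.10]{C} and \cite[Theorem~II.5.1]{Stan}.

\subsection*{The skeleton}
The $N$-cells of $Z$ are the $\varkappa(\sigma,[m]\smallsetminus\sigma)$ with $|\sigma|=n$. Hence $[Z]$ has multidegree $[m]$ and lies in $\Ext^{m-n}_S(k[K],k)$. Since $k[K]$ is Gorenstein of codimension $m-n$, this is the last nonzero $\Ext$ group, and it is one-dimensional. The almost quasi-Koszul condition therefore says that the quasi-linear strand contains $H_d(Z;k)$ for $0<d<N$. By Theorem~\ref{thmA},
\begin{equation}\label{eq_spherical}
H_d(Z;k)\text{ is spherical for $0<d<N$ and every field $k$.}
\end{equation}
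Poincar\'e duality gives $H_{N-1}(Z)=0$ and $H_N(Z)=\mathbb{Z}$. It now follows from \cref{lem_wedge}(2) that $H_*(Z)$ is free, and spherical in degrees $0<d<N$.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Let $Z'$ be the $(N-1)$-skeleton in any CW structure. For $0<d<N-1$, the group $H_d(Z')=H_d(Z)$ is free, and spherical by cellular approximation. The top group $H_{N-1}(Z')$ is free, and it is generated by the attaching maps of the $N$-cells because $H_{N-1}(Z)=0$. Now apply \cref{lem_wedge}(3).
\end{proof}

\subsection*{The loop space}
Choose a missing face $I$ and put $q=2|I|-1\geqslant3$. Forgetting the coordinates outside $I$ gives a retraction $r\colon Z\to Y_{I,\varnothing}=S^q$. Let $s$ be its section, and let $\nu\colon E\to Z$ be its homotopy fibre, which is simply connected.

\begin{proposition}\label{prop_fibre}
The space $E$ is homotopy equivalent to a wedge of spheres.
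\end{proposition}

\begin{proof}
Let $a\colon S^{q-1}\times E\to E$ be the clutching map of the fibration. Its restriction to $S^{q-1}\times\{*\}$ is the image of a generator under the connecting map $\pi_q(S^q)\to\pi_{q-1}(E)$, which is zero since $r$ has a section. With any coefficients, the Wang sequence \cite[Chapter~VII]{W} contains the exact segment
\[
H_{d-q+1}(E)\xrightarrow{\ \theta\ }H_d(E)\xrightarrow{\ \nu_*\ }H_d(Z),\qquad \theta(\xi)=a_*([S^{q-1}]\times\xi).
\]
In particular, each $H_d(E)$ is finitely generated. By \cref{lem_wedge}, it is enough to show that each $\xi\in H_d(E;k)$ is spherical, for every field $k$ and every $d>0$. We use induction on $d$.

First, $\nu_*\xi$ is spherical. For $d\neq N$ this follows from \eqref{eq_spherical}. For $d=N$, let $\omega\in H^q(Z;k)$ be the pullback of a generator of $H^q(S^q;k)$. Then $\omega\neq0$ and $\nu^*\omega=0$, so $\omega\frown\nu_*\xi=0$, and Poincar\'e duality forces $\nu_*\xi=0$.

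Write $\nu_*\xi=\sum c_jh(\gamma_j)$. Since $r_*\nu_*\xi=0$, we may replace each $\gamma_j$ by $\gamma_j-sr\gamma_j$ without changing the sum. The new maps lift to $E$. Thus $\xi$ differs from a spherical class by an element of $\ker\nu_*=\operatorname{im}\theta$. But $\theta$ vanishes on $H_0(E;k)$, and on classes of positive degree its values are spherical by induction and \cref{lem_sweep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(3)]
The section gives $\Omega Z\simeq\Omega S^q\times\Omega E$. By \cref{prop_fibre} and the Hilton--Milnor theorem, $\Omega E$ is a product of loop spaces of spheres.
\end{proof}

\subsection*{The attaching map of the top cell}
Cup products add multidegrees, so Poincar\'e duality pairs $H^d(Z)_U$ perfectly with $H^{N-d}(Z)_{[m]\smallsetminus U}$, and trivially with all other summands. No summand is paired with itself. Choosing dual bases in paired summands, we obtain a multihomogeneous basis
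\[
x_1,y_1,\ldots,x_g,y_g\quad\text{of}\quad\bigoplus_{0<d<N}H_d(Z),\qquad |x_i|\leqslant|y_i|,\quad |x_i|+|y_i|=N,
\]
whose dual basis has $\langle x_i^*y_i^*,[Z]\rangle=\pm1$, with all other pairs evaluating to zero. The multidegrees of $x_i$ and $y_i$ are complementary and nonempty. Also $g\geqslant1$, since $K$ has a missing face other than $[m]$.

Represent this basis by a map
\[
\varepsilon\colon W=\bigvee_{i=1}^g\big(S^{|x_i|}\vee S^{|y_i|}\big)\longrightarrow Z.
\]
The only relative homology of $\varepsilon$ is $\mathbb{Z}$ in degree $N$. By the relative Hurewicz theorem and Whitehead's theorem, $\varepsilon$ extends to an equivalence $W\cup_fD^N\simeq Z$ for some $f\in\pi_{N-1}(W)$.

We also write $x_i$ and $y_i$ for the inclusions of the summands of $W$, and call them \emph{letters}. A \emph{bracket} is an iterated Whitehead product of letters, and its \emph{length} is the number of letters in it, counted with multiplicity. Degrees satisfy $|[w_1,w_2]|=|w_1|+|w_2|-1$, and brackets of length at least two are zero in homology. The connected sum $C=\#_{i=1}^g(S^{|x_i|}\times S^{|y_i|})$ is obtained, up to homotopy, by attaching an $N$-cell to $W$ along $\sum[x_i,y_i]$.

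\begin{lemma}\label{lem_substitute}
Suppose that $tf=\sum_i[x_i,\pm ty_i+b_i]$, where $t\geqslant1$ and each $b_i\in\pi_{|y_i|}(W)$ is zero in homology. Then there is a map $C\to Z$ inducing an isomorphism on $H_*(-;\mathbb{Z}[1/t])$.
\end{lemma}

\begin{proof}
The self-map of $W$ given by $x_i\mapsto x_i$ and $y_i\mapsto\pm ty_i+b_i$ is an isomorphism on $H_*(-;\mathbb{Z}[1/t])$. It takes $\sum[x_i,y_i]$ to $tf$, so it extends to a map $C\to W\cup_fD^N$ of degree $t$ on the top cell.
\end{proof}

To bring $f$ into this form we use Hilton's theorem~\cite{H}. It provides a set of brackets $w$, the \emph{basic products}, such that each element of $\pi_{N-1}(W)$ is uniquely a sum $\sum w\circ\alpha_w$ with $\alpha_w\in\pi_{N-1}(S^{|w|})$. The basic products of length two correspond to unordered pairs of distinct letters.

In the expansion of $f$, some terms are determined by cup products, in the usual way. If $w=[u,u']$ has length two and degree $N-1$, then $\alpha_w$ is the integer $\pm\langle u^*u'^*,[Z]\rangle$. If $u$ is a letter of degree $N/2$, then $\alpha_u$ has Hopf invariant $\pm\langle u^*u^*,[Z]\rangle=0$. Consequently
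\begin{equation}\label{eq_hilton}
f=\sum_i\pm[x_i,y_i]+\sum_{w\in B}w\circ\alpha_w,
\end{equation}
where $B$ consists of the basic products of degree at most $N-1$, except for those of length two and degree $N-1$.

\begin{lemma}\label{lem_jacobi}
Let $w$ be a bracket of length at least three with $|w|\leqslant N-1$, or of length two with $|w|<N-1$. Then $w$ is a signed sum of brackets $[x_i,w']$, each made of the same letters as $w$.
\end{lemma}

\begin{proof}
Write $w=\pm[w_1,w_2]$ with $|w_1|\leqslant|w_2|$, so that $|w_1|\leqslant N/2$. If equality holds, then $|w_2|=N/2$ and $w$ has length at least three, so we may arrange that $w_1$ is not a letter. In either case every letter of $w_1$ has degree less than $N/2$, and is therefore one of the $x_i$. Now use the Jacobi identity
\[
[[w_3,w_4],w_2]=\pm[w_3,[w_4,w_2]]\pm[w_4,[w_3,w_2]]
\]
repeatedly to shorten the first entry to a single letter.
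\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
By Serre's theorem, the rational homotopy of a sphere is spanned by the identity and its Whitehead square, and the latter is detected by the Hopf invariant. Since no letter has degree $N-1$, the terms of \eqref{eq_hilton} with $w$ a letter are torsion. Every other term indexed by $B$ is rationally zero or a multiple of a bracket, namely $w$ or $[w,w]$, of degree $N-1$ and length at least three.

By \cref{lem_jacobi}, such a bracket is a signed sum of brackets $[x_i,w']$ in which $w'$ has length at least two, and so is zero in homology. Multiplying by a suitable $t\geqslant1$ and collecting terms gives $tf=\sum[x_i,\pm ty_i+b_i]$ as in \cref{lem_substitute}. The resulting map $C\to Z$ is a rational equivalence.
\end{proof}

\section{Integral connected sum decompositions}\label{sec_integral}

We finish by showing that one can take $t=1$. Define the \emph{support} of a bracket to be the union of the multidegrees of its letters.

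\begin{lemma}\label{lem_support}
The map $\varepsilon$ can be chosen so that $\alpha_w=0$ unless $w$ has support $[m]$.
\end{lemma}

\begin{proof}
Setting the $j$th coordinate equal to $1$ retracts $Z$ onto a subcomplex $Z_j$. These retractions $\rho_j$ act on $\pi_*(Z)$ as commuting idempotents. In homology, $\rho_j$ is the projection onto the multidegrees that do not contain $j$. If $\gamma$ represents a basis element of multidegree $U$, then so does $\prod_{j\in U}(1-\rho_j)\gamma$, and this class is killed by $\rho_j$ for every $j\in U$. Use these representatives to define $\varepsilon$.

Let $\kappa_j\colon W\to W_j$ collapse the spheres whose multidegree contains $j$. Then $\rho_j\varepsilon$ factors up to homotopy as $W\xrightarrow{\kappa_j}W_j\to Z_j$. The second map is a homology isomorphism of simply connected spaces, and hence an equivalence. Since $\varepsilon f=0$, it follows that $\kappa_jf=0$. But $\kappa_jf$ is the sum of those terms $w\circ\alpha_w$ whose support omits $j$, so these $\alpha_w$ vanish by the uniqueness in Hilton's theorem.
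\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Choose $\varepsilon$ as in \cref{lem_support}, and take $w\in B$ with $\alpha_w\neq0$. Then $w$ has support $[m]$, so it is not a letter, and \cref{lem_jacobi} writes it as a signed sum of brackets $[x_i,w']$ of support $[m]$.

Consider one of these, and let $V$ be the multidegree of $y_i$. The support of $w'$ contains $V$, because the multidegree of $x_i$ is $[m]\smallsetminus V$. By \eqref{eq_hochster}, a letter $u$ of multidegree $U$ has $|u|-1\geqslant|U|$. Summing over the letters of $w'$ gives $|w'|-1\geqslant|V|$. On the other hand, cells of multidegree $V$ have dimension at most $2|V|$. Therefore
\[
|y_i|-1\leqslant2|V|-1\leqslant2(|w'|-1)-1.
\]
By Freudenthal's theorem, $\alpha_w\in\pi_{N-1}(S^{|x_i|+|w'|-1})$ is thus the $|x_i|$-fold suspension of some $\beta\in\pi_{|y_i|-1}(S^{|w'|-1})$. The Whitehead product $\Sigma(A\wedge A')\to\Sigma A\vee\Sigma A'$ is natural in $A$ and $A'$, so
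\[
[x_i,w']\circ\alpha_w=\pm[x_i,\,w'\circ\Sigma\beta].
\]
The class $w'\circ\Sigma\beta$ is zero in homology: either $w'$ has length at least two, or $w$ has length two and then $|w'|<|y_i|$ by the definition of $B$.

Since $\alpha_w$ is a suspension, composition with it distributes over the sum expressing $w$. Collecting terms in \eqref{eq_hilton} now gives $f=\sum[x_i,\pm y_i+b_i]$ with each $b_i$ zero in homology. \Cref{lem_substitute}, with $t=1$, yields a homotopy equivalence $C\to Z$.
\end{proof}

\end{document}
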